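\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\RT}{\mathrm{T}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\pair}[1]{\langle #1\rangle}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
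\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Heegner points on $X_0(36)$: a short proof of a theorem of Cai, Chen and Liu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Cai, Chen and Liu on quadratic twists of $X_0(36)$ of rank one, and of its companion in rank zero, including the $2$-part of the BSD conjecture. In both cases a twisted sum is shown to be exactly $2^r$ times an untwisted sum with an odd number of terms. The proof uses no Waldspurger formula, no Atkin--Lehner theory for Cartan level structures and no induction on the number $r$ of prime factors.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Let $E$ be the elliptic curve $(X_0(36),[\infty])$, with equation $y^2=x^3+1$, and for a square-free integer $d$ let $E^{(d)}$ be its twist $y^2=x^3+d^3$. Suppose that $\rho=\ord_{s=1}L(s,E^{(d)})$ is at most $1$. By Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol}, $E^{(d)}(\BQ)$ then has rank $\rho$, the group $\Sha(E^{(d)}/\BQ)$ is finite, and
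\[L^\alg(E^{(d)})=\frac{L^{(\rho)}(1,E^{(d)})}{\Omega(E^{(d)})\,\Reg(E^{(d)})}\]
is rational. Here $\Omega(\cdot)$ is the real N\'eron period and $\Reg(\cdot)$ the regulator. The $p$-part of the BSD conjecture asserts that $L^\alg(E^{(d)})$ has the same $p$-adic valuation as
\[\#\Sha(E^{(d)}/\BQ)\cdot C(d),\qquad C(d)=\frac{\prod_{v<\infty} c_v(E^{(d)})}{(\#E^{(d)}(\BQ)_\tor)^2}.\]
As $E$ has complex multiplication, Iwasawa theory settles this for most $p$.

\begin{thm}[Rubin, Perrin-Riou, Kobayashi]\label{th:odd}
Let $p\geq5$. The $p$-part of the BSD conjecture holds for $E^{(d)}$ if $\rho=0$, or if $\rho=1$ and $E^{(d)}$ has good reduction at $p$.
\end{thm}

For $\rho=0$ see \cite[Theorem 11.1]{Ru}. For $\rho=1$ see \cite[Corollary 1.9]{PR} with \cite{Ru} when $p$ is ordinary, and \cite[Corollary 1.4]{Kob} when $p$ is supersingular.

These results neither determine $\rho$ nor say anything about $p=2$. A method of Heegner and Birch \cite{Bi} gives points of infinite order on twists by primes. It was extended to twists with many prime factors by Tian \cite{Tian} for the congruent number curve, and by Coates--Li--Tian--Zhai \cite{CLTZ} for $X_0(49)$ and other curves. For $E$, Cai, Chen and Liu proved the following.

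\begin{thm}[{\cite[Theorem 1.2]{CCL}}]\label{th:one}
Let $\ell\equiv11\pmod{12}$ be a prime and $K=\BQ(\sqrt{-\ell})$. Let $M=q_1\cdots q_r$ be a product of $r\geq0$ distinct primes $q_i\equiv5\pmod{12}$, all inert in $K$. Then
\begin{enumerate}
\item $\ord_{s=1}L(s,E^{(-\ell M)})=1=\rank\,E^{(-\ell M)}(\BQ)$;
\item $\Sha(E^{(-\ell M)}/\BQ)$ has odd order, and $E^{(-\ell M)}$ satisfies the $p$-part of the BSD conjecture for every $p\nmid3\ell M$.
\end{enumerate}
\end{thm}

The congruence on $\ell$ says that $3$ splits and $2$ is unramified in $K$. The one on $q_i$ says that $q_i\equiv1\pmod4$ is inert in $\BQ(\sqrt{-3})$. So these are the hypotheses of \cite{CCL}. The companion result in rank zero is obtained along the way.

\begin{thm}[{\cite[Theorem 1.3]{CCL}}]\label{th:zero}
Let $M=q_1\cdots q_r$ be a product of $r\geq0$ distinct primes $q_i\equiv5\pmod{12}$. Then
\begin{enumerate}
\item $\ord_{s=1}L(s,E^{(M)})=0=\rank\,E^{(M)}(\BQ)$;
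\item $\Sha(E^{(M)}/\BQ)$ has odd order, and $E^{(M)}$ satisfies the $p$-part of the BSD conjecture for every $p\neq3$.
\end{enumerate}
\end{thm}

In \cite{CCL}, the value $L(1,E^{(M)})$ is computed from the Waldspurger formula, explicit forms on a definite quaternion algebra and norm relations for Gross points. When $2$ is inert in $K$, the Heegner points are studied on a second modular curve, with a modified Atkin--Lehner operator whose sign comes from a theorem of Prasad. Their divisibility is then descended by Galois cohomology.

Later, Cai--Li--Zhai \cite{CLZ} found $v_2(L^\alg(E^{(M)}))$ by an induction on $r$ with modular symbols, and Shu--Zhai \cite{SZ} treated rank one by an induction with Heegner points. Both papers apply to many curves. For $E$, however, \cite{SZ} needs $2$ to split in $K$, and its result on the BSD conjecture also needs $M\equiv1\pmod{24}$. The recent preprints \cite{OA} announce the BSD formula for all elliptic curves over $\BQ$ of Selmer corank at most one. We use none of these results.

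We keep the plan of \cite{CLTZ} and \cite{CCL}, which combines Birch's argument, the Gross--Zagier formula, a central value and a $2$-descent. Three observations shorten it.
\begin{enumerate}
\item[(a)] The classical expression for $\sqrt M\,L(1,E^{(M)})$ by modular symbols \cite{Ma} equals $2^r$ times a sum over the squares modulo the $q_i$, \emph{with zero included}. The number of terms is odd, and the valuation can be read off at once. The sum over nonzero squares occurs in \cite{CLZ}, where it involves all the divisors of $M$ and leads to the induction.
\item[(b)] Whether $2$ is split or inert, we take a CM point on $X_0(36)$ itself, lying on the circle $|z|=1/6$. There complex conjugation coincides with the Fricke involution, so Birch's relation holds for the point before any trace is taken.
\item[(c)] The trace of this point under the odd part of the Galois group is already an eigenvector for the whole group, so there is nothing to descend. For $r=1$ this is observed in the proof of \cite[Theorem 2.5]{CLTZ}.
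\end{enumerate}
Besides standard facts, the proof uses the results of Gross--Zagier and Kolyvagin recalled above, Theorem \ref{th:odd}, and the explicit Gross--Zagier formula of Cai--Shu--Tian (Theorem \ref{GZ}).

\section{\bf The Modular Curve and a Heegner Point}

\subsection{The Modular Curve $X_0(36)$}
We recall the standard data for $E$, the curve 36A1 of \cite{Cr}. Its newform is $\phi(z)=\eta(6z)^4=\sum a_ne^{2\pi inz}$, so that $a_n=0$ unless $n\equiv1\pmod6$. Its Kodaira types at $2$ and $3$ are IV and III. The period lattice of $dx/2y$ is
\[\Lambda=\BZ\Omega+\BZ\,\frac{\Omega+i\Omega^-}{2},\qquad \Omega,\Omega^->0,\]
and the isomorphism $X_0(36)(\BC)\to\BC/\Lambda$ is induced by
\[F(z)=2\pi i\int_{i\infty}^z\phi(w)\,dw=\sum_{n\geq1}\frac{a_n}{n}e^{2\pi inz}.\]
At a rational number, $F$ is its limit along the vertical line. One has $F(0)=L(1,E)=\Omega/6$, and the cusp $[0]$ generates $E(\BQ)\cong\BZ/6\BZ$. Put $T=3[0]$.

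For square-free $d$ prime to $6$, the equation $y^2=x^3+d^3$ is minimal, with period lattice $\Lambda/\sqrt d$ and connected real locus. Hence
\begin{equation}\label{periods}
\Omega(E^{(d)})=\Omega/\sqrt d\quad(d>0),\qquad \Omega(E^{(d)})=\Omega^-/\sqrt{|d|}\quad(d<0).
\end{equation}

\begin{lem}\label{lem:F}
Let $z\in\CH\cup\BQ$, where $\CH$ is the upper half plane.
\begin{enumerate}
\item $\ov{F(z)}=F(-\ov z)$.
\item If $|z|=1/6$, then $F(z)+\ov{F(z)}=F(0)$.
\item If $q\equiv5\pmod6$ is prime, then $\sum_{b\bmod q}F(z+b/q)+F(q^2z)=0$. In particular, for $x\in\Gamma_0(36)\bs\CH$, the points of the Hecke divisor $\RT_qx$ add up to $O$ in $E$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because the $a_n$ are real. The transformation law of $\eta$ gives $\phi(-1/(36z))=-36z^2\phi(z)$. So $F(z)+F(-1/(36z))$ is constant, and letting $z\to i\infty$ shows that the constant is $F(0)$. If $|z|=1/6$, then $-1/(36z)=-\ov z$, which gives (2). The left side of (3) is
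\[\sum_{n\geq1}\frac{a_{qn}+qa_{n/q}}{n}e^{2\pi inqz}=a_qF(qz)=0,\]
and its $q+1$ arguments represent $\RT_q[qz]$.
\end{proof}

\begin{lem}\label{lem:tor}
If a number field $L$ is unramified at $2$ and $3$, then $E(L)[2^\infty]=\{O,T\}$.
\end{lem}
\begin{proof}
The field generated by a point of $2$-power order is unramified outside $2$ and $3$. If it lies in $L$, it is unramified everywhere, and so it is $\BQ$.
\end{proof}

\subsection{The Heegner Point}\label{sec:point}
In the rest of this section, $\ell$, $K$ and $M$ are as in Theorem \ref{th:one}. Write $\CO_c$ for the order of conductor $c$ in $K$ and $H_c$ for its ring class field. Put
\[\omega=\frac{1+M\sqrt{-\ell}}2,\qquad a=\omega\ov\omega=\frac{1+\ell M^2}4,\qquad h_0=\frac{\omega}{6\ov\omega}\in\CH.\]
Then $\CO_M=\BZ[\omega]$ and $3\mid a$. Let $\nu=1$ if $a$ is even ($2$ splits in $K$) and $\nu=3$ if $a$ is odd ($2$ is inert). Thus $[H_{2M}:H_M]=\nu$.

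Let $P\in E(\BC)$ be the image of $h_0$. Since $|h_0|=1/6$, Lemma \ref{lem:F}(2) gives
\begin{equation}\label{reflect}
P+\ov P=[0].
\end{equation}

Embed $K$ in $M_2(\BQ)$, and define a maximal order $\CM$ and an idempotent $\varepsilon$, by
\[\omega\longmapsto\begin{pmatrix}1-a&-a/6\\6a&a\end{pmatrix},\qquad
\CM=\begin{pmatrix}\BZ&\frac16\BZ\\6\BZ&\BZ\end{pmatrix},\qquad
\varepsilon=\begin{pmatrix}1&0\\0&0\end{pmatrix}.\]
The first matrix multiplies the column $(\omega/6,\ov\omega)^t$ by $\omega$, so $K^\times$ fixes $h_0$. By inspection, $K\cap\CM=\CO_M$ and $\omega\equiv\varepsilon\pmod{a\CM}$. Consider the orders
\[R_0=\BZ[\varepsilon]+6\CM,\qquad R=\BZ[\omega]+6\CM.\]
Both have index $36$ in $\CM$, hence reduced discriminant $36$. We have $R\cap K=\CO_M$, and $R_0$ is the usual Eichler order defining $X_0(36)$.

\begin{lem}\label{lem:order}
The group $\wh R_0^\times$ is a normal subgroup of index $\nu$ in $\wh R^\times$, and it contains $\wh\CO_{2M}^\times$.
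\end{lem}
\begin{proof}
Since $\omega\equiv\varepsilon\pmod{a\CM}$ and $3\mid a$, we have $R_{0,p}=R_p\supset\CO_{M,p}$ unless $p=2$ and $a$ is odd. In that case $R_{0,2}/2\CM_2=\BF_2\times\BF_2$ and $R_2/2\CM_2=\BF_4$. So $R_{0,2}^\times=1+2\CM_2$ is the kernel of the surjection $R_2^\times\to\BF_4^\times$, and it contains $\CO_{2M,2}^\times=1+2\CO_{K,2}$.
\end{proof}

In the uniformization of $X_0(36)$ by $\GL_2(\BQ)_+\bs\CH\times\GL_2(\wh\BQ)/\wh R_0^\times$ we have $P=[h_0,1]$. By Shimura's reciprocity law, $P$ is defined over $K^{\mathrm{ab}}$, and the suitably normalized Artin symbol of $t\in\wh K^\times$ sends it to $[h_0,t]$. Hence $P\in E(H_{2M})$ by Lemma \ref{lem:order}.

\subsection{The Norm Relation}\label{sec:norm}
Put $G=\Gal(H_{2M}/K)$, and $G_q=\Gal(H_{2M}/H_{2M/q})$ for each prime $q\mid M$. As $\CO_K^\times=\{\pm1\}$ and $q$ is inert, class field theory gives
\[G_q\cong\CO_{K,q}^\times/\CO_{M,q}^\times\cong\BF_{q^2}^\times/\BF_q^\times,\qquad \Gal(H_{2M}/H_2)=\prod_{q\mid M}G_q.\]
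The latter group has index $\nu h_K$ in $G$, where the class number $h_K$ is odd by genus theory.

Let $\chi$ be the character of $K(\sqrt M)/K$, that is, the character of $\BQ(\sqrt M)$ composed with the norm. It is trivial on $\wh\BQ^\times$ and unramified outside $M$, and at $q\mid M$ it induces the quadratic character of $\BF_{q^2}^\times$. So $\chi$ is a ring class character of conductor $M$, nontrivial on each $G_q$.

The next lemma is the usual Euler system relation, in the case $a_q=0$.

\begin{lem}\label{lem:norm}
For each prime $q\mid M$ we have $\sum_{\sigma\in G_q}P^\sigma=O$.
\end{lem}
\begin{proof}
The lattice $V=\BZ_q^2$ has multiplier ring $\CO_{M,q}$, so it has index $q$ in $V'=\CO_{K,q}V$. Write $V'=gV$ with $g\in\GL_2(\BQ_q)$. The group $\BF_{q^2}^\times/\BF_q^\times$ permutes the lines of $V'/qV'\cong\BF_{q^2}$ simply transitively. So, as $t$ runs over $\CO_{K,q}^\times/\CO_{M,q}^\times$, the lattice $tV$ runs once over the sublattices of index $q$ in $V'$. This means that the points $[h_0,t]$ form the divisor $\RT_q[h_0,g]$. Now apply Lemma \ref{lem:F}(3).
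\end{proof}

\subsection{Gross--Zagier Formula}
Let $\wh h$ be the N\'eron--Tate height, normalized as in the BSD conjecture over $\BQ$, so that the height over $K$ is $2\wh h$. The following is \cite[Theorem 1.5, Special case 1]{CST} for $E$. The quaternion algebra there is $M_2(\BQ)$, because $2$ and $3$ are unramified in $K$ and divide $36$ to an even power.

\begin{thm}[Cai--Shu--Tian]\label{GZ}
Let $\psi$ be a ring class character of $K$ of conductor $c$ prime to $6$. Let $R\subset M_2(\BQ)$ be any order of reduced discriminant $36$ with $R\cap K=\CO_c$, and let $X_R/\BQ$ be the modular curve of level $\wh R^\times$. Let $f:X_R\to E$ be a nonconstant morphism over $\BQ$ that sends the cusps to torsion points. Then $L(1,E,\psi)=0$ and
\[L'(1,E,\psi)=\frac{8\pi^2(\phi,\phi)}{c\sqrt\ell}\cdot\frac{2\wh h(P_\psi(f))}{\deg f},\]
where $P_\psi(f)=\sum_{\sigma\in\Gal(H_c/K)}\psi(\sigma)f([h_0,1])^\sigma$ and $(\phi,\phi)=\int_{\Gamma_0(36)\bs\CH}|\phi|^2\,dx\,dy$.
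\end{thm}

\begin{prop}\label{prop:GZ}
Put $y_M=\sum_{\sigma\in G}\chi(\sigma)P^\sigma$. The function $L(s,E^{(M)})L(s,E^{(-\ell M)})$ vanishes at $s=1$, and its derivative there is
\[\frac2\nu\,\Omega(E^{(M)})\,\Omega(E^{(-\ell M)})\,\wh h(y_M).\]
\end{prop}
\begin{proof}
The function is $L(s,E,\chi)$. Take $R$ as in Section \ref{sec:point}. By Lemma \ref{lem:order}, and since $-1\in R_0^\times$, the curve $X_R$ is the quotient of $E$ by a group of $\nu$ automorphisms defined over $\BQ$. Every automorphism of the curve $E$ over $\BQ$ has the form $x\mapsto\pm x+t$, so those of odd order are translations. Hence multiplication by $\nu$ on $E$ factors through a morphism $f:X_R\to E$ of degree $\nu$. It sends cusps to torsion points by the Manin--Drinfeld theorem.

Now $f([h_0,1])=\nu P$ and $[H_{2M}:H_M]=\nu$. Thus $\nu P_\chi(f)=\nu y_M$, and $P_\chi(f)$ has the same height as $y_M$. Finally, $4\pi^2(\phi,\phi)=\int|F'|^2\,dx\,dy$ is the area $\Omega\Omega^-/2$ of $\BC/\Lambda$. The result follows from Theorem \ref{GZ} and \eqref{periods}.
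\end{proof}

\section{\bf Quadratic Twists of $X_0(36)$}

\subsection{The $2$-Descent}
Here $M$ is as in Theorem \ref{th:zero}, and $\ell\equiv11\pmod{12}$ is a prime.

\begin{lem}\label{lem:descent}
\begin{enumerate}
\item $v_2(C(M))=r-1$ and $v_2(C(-\ell M))=r$.
\item $\#\Sel_2(E^{(M)})\leq2$ and $\#\Sel_2(E^{(-\ell M)})\leq4$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $d$ be $M$ or $-\ell M$, and put $A=E^{(d)}$. The field $\BQ(\sqrt d)$ is unramified at $2$ and $3$. So $A(\BQ)[2^\infty]$ has order $2$ by Lemma \ref{lem:tor}. Also $A$ has the same Kodaira types as $E$ at $2$ and $3$, whence $c_2\in\{1,3\}$ and $c_3=2$. At $p\mid d$ the type is $\mathrm I_0^*$, and $c_p=2$ because $x^3+1$ has exactly one root modulo $p\equiv2\pmod3$. This proves (1).

For (2), write $A$ and its $2$-isogenous curve as
\[A:\ y^2=x(x^2-3dx+3d^2),\qquad A':\ y^2=x(x^2+6dx-3d^2).\]
Descent by $2$-isogeny \cite[X.4]{Si} attaches to a curve $y^2=x(x^2+\alpha x+\beta)$ a Selmer group in $\BQ^\times/\BQ^{\times2}$. It consists of the square-free $m\mid\beta$ for which
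\[mw^2=(mu^2+\alpha v^2/2)^2-(\alpha^2-4\beta)(v^2/2)^2\]
has a nonzero solution in every completion of $\BQ$. For such $m$, all the Hilbert symbols $(m,\alpha^2-4\beta)_p$, $p\leq\infty$, are trivial. Let $S$ and $S'$ be the groups attached to $A$ and $A'$.

If $m\in S$, then $(m,-3)_p=1$ for all $p$. So $m$ is positive and prime to $d$, and $S\subset\{1,3\}$. If $m\in S'$, then $(m,3)_p=1$ for all $p$. As $3$ is not a square modulo any $q_i$, the integer $m$ is prime to $M$. As $(-1,3)_3=-1$, we have $m\neq-1$. So $S'$ is a proper subgroup of $\pair{-1,3}$ if $d=M$, and of $\pair{-1,3,\ell}$ if $d=-\ell M$. Since $A(\BQ)[2]$ is the kernel of $A\to A'$, the standard exact sequence for this isogeny reads
\[0\to\BZ/2\BZ\to S'\to\Sel_2(A)\to S.\]
Hence $\#\Sel_2(A)\leq\#S'$, which gives (2).
\end{proof}

We shall use (2) through the formula
\begin{equation}\label{selmer}
\#\Sel_2(E^{(d)})=2^{1+\rank\,E^{(d)}(\BQ)}\cdot\#\Sha(E^{(d)}/\BQ)[2].
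\end{equation}

\subsection{Rank Zero Twists}

\begin{prop}\label{prop:zero}
For $M$ as in Theorem \ref{th:zero}, there is an odd integer $k$ such that
\[\sqrt M\,L(1,E^{(M)})=2^rk\,\Omega/6.\]
\end{prop}
\begin{proof}
For functions $w_i:\BF_{q_i}\to\BZ$ that are invariant under multiplication by nonzero squares, consider the multilinear expression
\[I(w_1,\dots,w_r)=\sum_{b_1\in\BF_{q_1},\dots,b_r\in\BF_{q_r}}w_1(b_1)\cdots w_r(b_r)\,F\Big(\frac{b_1}{q_1}+\dots+\frac{b_r}{q_r}\Big).\]
Let $\lambda_i$ be the Legendre symbol modulo $q_i$. Its Gauss sum is $\sqrt{q_i}$, so for $z\in\CH$,
\[\sum_{b_1,\dots,b_r}\lambda_1(b_1)\cdots\lambda_r(b_r)\,F\Big(z+\sum_j\frac{b_j}{q_j}\Big)=\sqrt M\sum_{n\geq1}\Big(\frac nM\Big)\frac{a_n}ne^{2\pi inz}.\]
Letting $z\to0$ gives $I(\lambda_1,\dots,\lambda_r)=\sqrt M\,L(1,E^{(M)})$.

Let $\delta$ denote the characteristic function of $0$. We claim that $I(w_1,\dots,w_r)=0$ if some $w_i$ equals $1+\delta$. Put $x=\sum_{j\neq i}b_j/q_j$. By Lemma \ref{lem:F}(3), the sum over $b_i$ is $F(x)-F(q_i^2x)$. The substitution $b_j\mapsto q_i^2b_j$ for $j\neq i$ preserves the weights, so these two terms cancel after summing over the $b_j$. This proves the claim.

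We may therefore replace each $\lambda_i$ by $\lambda_i+1+\delta$. This is twice the characteristic function of the set of squares in $\BF_{q_i}$, zero included. Hence
\[\sqrt M\,L(1,E^{(M)})=2^r\sum_{x\in X}F(x),\qquad X=\Big\{\sum_i\frac{b_i^2}{q_i}:b_i\in\BZ\Big\}\subset\BQ/\BZ.\]
Since $q_i\equiv1\pmod4$, the number $\#X=\prod_i(q_i+1)/2$ is odd, and $X=-X$. By Lemma \ref{lem:F}(1), the sum over $X$ is real. Each $x\in X$ has denominator prime to $6$, so it is $\Gamma_0(36)$-equivalent to $0$, and $F(x)\in\Omega/6+\Lambda$. As $\Lambda\cap\BR=\BZ\Omega$, the sum equals $k\Omega/6$ with $k\equiv\#X\pmod6$.
\end{proof}

\begin{proof}[The Proof of Theorem \ref{th:zero}]
By Proposition \ref{prop:zero} and \eqref{periods}, we have $L(1,E^{(M)})\neq0$ and
\begin{equation}\label{valzero}
v_2\big(L^\alg(E^{(M)})\big)=r-1.
\end{equation}
In particular $\Sha(E^{(M)}/\BQ)$ is finite. By Lemma \ref{lem:descent}(2) and \eqref{selmer}, it has odd order and the rank is $0$. The $2$-part of the BSD conjecture now follows from \eqref{valzero} and Lemma \ref{lem:descent}(1). Theorem \ref{th:odd} covers the primes $p\geq5$.
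\end{proof}

\subsection{Rank One Twists}
We return to the setting of Theorem \ref{th:one}. By Section \ref{sec:norm}, the product of the $G_q$ has odd index in $G$, and $G_q$ is cyclic of order $q+1\equiv2\pmod4$. Let $\sigma_q$ be its element of order $2$. Then
\[G=G'\times\prod_{q\mid M}\pair{\sigma_q},\qquad \#G'\text{ odd},\qquad \chi|_{G'}=1,\qquad\chi(\sigma_q)=-1.\]
Define
\[y_0=3\sum_{\sigma\in G'}P^\sigma.\]

\begin{lem}\label{lem:key}
\begin{enumerate}
\item $y_0^\sigma=\chi(\sigma)y_0$ for all $\sigma\in G$. Hence $y_0\in E(K(\sqrt M))$ and $3y_M=2^ry_0$.
\item $y_0+\ov{y_0}=T$.
\end{enumerate}
\end{lem}
\begin{proof}
The point $y_0$ is fixed by $G'$. The point $y_0+y_0^{\sigma_q}$ is the trace of $3P$ under $G'\times\pair{\sigma_q}$. This group contains $G_q$, so the trace is $O$ by Lemma \ref{lem:norm}. This proves (1). Complex conjugation normalizes $G'$, so \eqref{reflect} gives $y_0+\ov{y_0}=\#G'\cdot3[0]=T$.
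\end{proof}

\begin{proof}[The Proof of Theorem \ref{th:one}]
Put $d=-\ell M$, and identify $E^{(d)}(\BQ)$ with the group of $Q\in E(\BQ(\sqrt d))$ such that $\ov Q=-Q$. By Lemma \ref{lem:key}, both $G$ and complex conjugation act on $2y_0$ by the same signs as on $\sqrt d$. So $2y_0\in E^{(d)}(\BQ)$.

We claim that $2y_0\notin2E^{(d)}(\BQ)+E^{(d)}(\BQ)_\tor$. Otherwise $t=y_0-Q$ is a torsion point of $E(K(\sqrt M))$ for some $Q\in E^{(d)}(\BQ)$, and $t+\ov t=T$. Every odd multiple of $t$ satisfies the same equation. By Lemma \ref{lem:tor}, one such multiple is $O$ or $T$, and neither of these satisfies it. This proves the claim.

In particular $y_0$ has infinite order. By Lemma \ref{lem:descent}(2) and \eqref{selmer}, $E^{(d)}(\BQ)$ has rank $1$ and $\Sha(E^{(d)}/\BQ)[2]=0$. By the claim, $2y_0$ is $n$ times a generator modulo torsion, with $n$ odd. Lemma \ref{lem:key}(1) then gives
\[\wh h(y_M)=\frac{4^{r-1}n^2}{9}\,\Reg(E^{(d)})\neq0.\]
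As $L(1,E^{(M)})\neq0$, Proposition \ref{prop:GZ} shows that $L(s,E^{(d)})$ has a simple zero at $s=1$, and that
\[L^\alg(E^{(M)})\,L^\alg(E^{(d)})=\frac{2^{2r-1}n^2}{9\nu}.\]
This proves (1). It follows that $\Sha(E^{(d)}/\BQ)$ is finite, hence of odd order. By \eqref{valzero} and Lemma \ref{lem:descent}(1),
\[v_2\big(L^\alg(E^{(d)})\big)=(2r-1)-(r-1)=r=v_2(C(d)),\]
which is the $2$-part of the BSD conjecture. Every other prime $p\nmid3\ell M$ is at least $5$ and of good reduction for $E^{(d)}$, so Theorem \ref{th:odd} applies to it.
\end{proof}

\end{document}
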